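# Sharp statistical isometry for deterministic sensing matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calderbank, Howard and Jafarpour proved that an $\eta$-StRIP-able $N\times n$ matrix with $\eta>1/2$ nearly preserves the norm of, and uniquely determines, most $k$-sparse vectors when $k\lesssim\epsilon^2N^\eta/\log n$. Later work reaches $k\lesssim\epsilon^2N/\log n$. We prove the same conclusion for every $\eta>0$ up to $k=(1-o(1))N$, provided $\log n=o(N^{\eta/2})$. We also show that near-isometry on a whole random support needs only $O(k/\epsilon^2)$ rows. Finally, we find the exact asymptotic isometry constants: the extreme eigenvalues of a random subset of an incoherent tight frame converge to the edges of the MANOVA law.

## 1. Introduction

### 1.1 Setting

Let $\Phi\in\mathbb C^{N\times n}$ have unit columns $\varphi_1,\dots,\varphi_n$ with $|\langle\varphi_i,\varphi_j\rangle|\le\mu$ for $i\ne j$. Let $S$ be a uniformly random $k$-subset of $[n]$, where $1\le k<n$. Put
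$$G=\Phi^*\Phi,\qquad \rho=\|\Phi\|^2,\qquad p=k/n,\qquad y=p\rho .$$
We write $\Phi_S$ for a column submatrix and $G[S]=\Phi_S^*\Phi_S$ for a principal submatrix. We call $\Phi$ *tight* if $\Phi\Phi^*=\rho I$. In that case $\rho=n/N$ and $y=k/N$.

A matrix with distinct columns is *$\eta$-StRIP-able* [CHJ], for $0<\eta\le1$, if:

- (St1) its rows are orthogonal and each has sum zero;
- (St2) its columns form a group under pointwise multiplication;
- (St3) every non-identity column has sum at most $N^{1-\eta/2}$ in modulus.

The entries are then unimodular, and we always divide them by $\sqrt N$. By (St2), inner products of columns are normalized column sums. Hence
$$\Phi\text{ is tight},\qquad \sum_j\varphi_j=0,\qquad\text{and we may take }\mu=N^{-\eta/2}.\tag{1}$$

A random $k$-sparse signal is $x=\sum_{i\le k}\alpha_ie_{\pi(i)}$. Here $\pi$ is a uniform permutation, and $\alpha\in\mathbb C^k$ is an independent unit vector whose law gives mass zero to every proper subspace. The uniform law on the real sphere, used in [CHJ], is an example. The matrix is *$(k,\epsilon,\delta)$-UStRIP* if, with probability at least $1-\delta$, we have $\big|\|\Phi x\|^2-1\big|\le\epsilon$ and $x$ is the only $k$-sparse vector with image $\Phi x$.

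### 1.2 Previous results

The main theorem of [CHJ] assumes
$$\eta>\tfrac12,\qquad t:=\epsilon-\frac{k-1}{n-1}>0,\qquad N^\eta\ge c\,\epsilon^{-2}k\log n.\tag{2}$$
It concludes UStRIP with $\delta=2\exp(-t^2N^\eta/(8k))$.

The strongest general results I know come from the theory of random subdictionaries of Tropp [T1, T2] and Chrétien–Darses [CD]. A recent form is due to Schnass [S]. For a real tight frame, a Bernoulli set $R$ of mean size $k$, and $\epsilon\ge6k/N$, it gives
$$\mathbb P(\|G[R]-I\|>\epsilon)\le54n\exp\Big(-\min\Big\{\frac{\epsilon}{6\mu},\frac{\epsilon^2N}{36k}\Big\}\Big).\tag{3}$$
This requires $k\lesssim\epsilon^2N/\log n$. The results of Gurevich–Hadani [GH] and Barg–Mazumdar–Wang [BMW] also lose at least a logarithm.

When $n/N$ is bounded, the extrapolation method of Bourgain and Tzafriri [BT], developed by Tropp [T3, T4], reaches $k\le cN$ for a small constant $c$. It does not give sharp constants. The title of the recent preprint [U] announces a linear sparsity guarantee for subsampled unitary matrices; I have not had access to its text.

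The limiting *bulk* spectrum of $G[S]$ is known in many cases [Fa, MMP, CX]. In particular, Kunisky [K] proved the MANOVA law conjectured by Haikin, Zamir and Gavish [HZG]. Convergence of the largest and of the smallest nonzero eigenvalue are Open Problems 2 and 5 in [K].

### 1.3 New results

**Theorem 1 (UStRIP up to the dimension).** *Let $\Phi$ be $\eta$-StRIP-able for any $\eta\in(0,1]$, or merely satisfy (1). Let $\epsilon,\gamma\in(0,1)$, and suppose that $t=\epsilon-\frac{k-1}{n-1}>0$ and*
$$k+1\le(1-\gamma)N .$$
*Then $\Phi$ is $(k,\epsilon,\delta)$-UStRIP with*
$$\delta=2\exp\Big(-\frac{\gamma}{100}\min\{t^2N,\ tN^{\eta/2}\}\Big)+12\,nN\exp\Big(-\frac{\gamma^2N^{\eta/2}}{12}\Big).$$

So for fixed $t$ and $\log n=o(N^{\eta/2})$, it suffices to take $N=(1+o(1))k$ measurements. Uniqueness holds among all complex $k$-sparse vectors, which is impossible for $k>N$.

Theorem 1 also recovers the theorem of [CHJ], up to the constant in the exponent. Assume (2) with $c$ large and take $\gamma=1/2$.

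- If $k\mu\le\epsilon$, near-isometry always holds by Gershgorin's theorem. Otherwise $\min\{t^2N,t/\mu\}\ge t^2N^\eta/k$.
- If $2k\mu\le1$, uniqueness always holds. Otherwise $1/\mu\ge N^\eta/(2k)$, and (2) absorbs the factor $12nN$.

The next theorem controls all vectors on the random support at once.

**Theorem 2 (no logarithmic loss).** *Let $\Phi$ be any matrix with unit columns, and suppose $y\le1$. For $0<t\le1$,*
$$\mathbb P\Big(\operatorname{spec}G[S]\not\subset\big[(1-\sqrt y)^2-t,\ (1+\sqrt y)^2+t\big]\Big)\le60k\exp\Big(-\frac{t^{3/2}}{2\mu\sqrt{t+4\sqrt y}}\Big).$$
*In particular, if $\Phi$ is tight, $0<\epsilon\le1$ and $N\ge25k/\epsilon^2$, then*
$$\mathbb P(\|G[S]-I\|>\epsilon)\le60k\,e^{-\epsilon/(7\mu)}.$$

Compared with (3), both the term $\epsilon^2N/k$ and the dependence on $n$ have disappeared.

For tight $\Phi$, the edges of the MANOVA law are
$$\lambda_\pm=\big(\sqrt{1-p}\pm\sqrt{y-p}\big)^2 .$$
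Dimension counting forces $G[S]$ to have the eigenvalue $0$ when $k>N$, and the eigenvalue $\rho$ when $k+N>n$. Let $Z\subset\{0,\rho\}$ be the set of values forced in this way.

**Theorem 3 (exact edges).** *Fix $c\in(0,1)$. Consider a sequence of tight $\Phi$ with*
$$k\to\infty,\qquad\max(k,N)\le(1-c)n,\qquad k\le N/c,\qquad\mu\log k=o(\sqrt y).$$
*Then the smallest and largest points of $\operatorname{spec}G[S]\setminus Z$ are $\lambda_-+o_{\mathbb P}(\sqrt y)$ and $\lambda_++o_{\mathbb P}(\sqrt y)$.*

The coherence hypothesis is automatic when $\mu=O(N^{-1/2})$. This covers equiangular tight frames, including the Paley frames, and the chirp and Kerdock matrices. Theorem 3 thus answers the two problems of [K] for incoherent unit-norm tight frames.

It also applies to random Fourier frames. Choose $N\sim an$ random rows of the unitary Fourier matrix, or of any normalized Hadamard matrix. After rescaling, the result is tight. By Hoeffding's inequality it has $\mu=O(\sqrt{\log n/n})$ with high probability. So for $a,b>0$ with $a+b<1$, the norm of a random $an\times bn$ submatrix converges in probability to
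$$\sqrt{a(1-b)}+\sqrt{b(1-a)} .$$
For square Fourier submatrices this limit was conjectured by Tropp [T3].

The dependence on coherence is also of the right order.

**Proposition 4.** *Fix $y_0\in(0,1)$ and let $k=\lfloor y_0N\rfloor$.*

*(a) For each $\eta\in(0,1]$ there are arbitrarily large $\eta$-StRIP-able matrices with $2N\le n\le3N$ for which $\Phi_S$ has a nonzero real null vector with probability at least $\exp(-C(y_0)N^{\eta/2})$.*

*(b) There are tight $\Phi$ with $2N\le n\le3N$ and $\mu\log k=O(1)$ for which this probability tends to $1$.*

Thus the exponent $N^{\eta/2}=1/\mu$ in Theorems 1 and 2 has the optimal order, and $o(\sqrt y)$ cannot be replaced by $O(\sqrt y)$ in the hypothesis of Theorem 3.

**Method and credit.** We treat a random matrix as a multiplication operator on low-degree polynomials in its underlying random variables. This viewpoint is used for matrix concentration in [F]. Passing from small submatrices to large ones with Chebyshev polynomials is in the spirit of [BT], although the mechanism here is different. The new observation is that a low-degree random vector supported on the random set makes a fixed angle with a random vector all of whose Fourier coefficients are very sparse.

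## 2. From small submatrices to random submatrices

For $0\le a\le b\le\pi/2$ and $\theta\ge0$, define the interval
$$\mathcal I(a,b;\theta)=\{\sin^2x:\ x\in[a-\theta,b+\theta]\cap[0,\pi/2]\}.$$
Write $p=\sin^2\theta$ with $0<\theta<\pi/2$. Let $\xi_1,\dots,\xi_n$ be independent Bernoulli$(p)$ variables, and let $R=\{j:\xi_j=1\}$.

**Theorem 5.** *Let $A$ be an $n\times n$ matrix with $0\preceq A\preceq I$, and let $q\ge0$ be an integer. Suppose that every principal submatrix of order at most $q+1$ has spectrum in $[\sin^2a,\sin^2b]$. Let $F$ be a real polynomial of degree at most $2q$.*

*(a) We have*
$$\mathbb E\operatorname{tr}F(A[R])\le pn\max_{\mathcal I(a,b;\theta)}F .$$

*(b) If $A=W^*W$ with $WW^*=I_N$, then also*
$$\mathbb E\operatorname{tr}F(W_RW_R^*)\le N\max_{\mathcal I(\theta,\theta;b)}F .$$

We use the following triangle inequality for angles.

**Lemma 6.** *Let $0\preceq B\preceq I$ act on a Hilbert space. Let $g,u$ be unit vectors with $\langle g,Bg\rangle=\sin^2x$ and $\langle u,Bu\rangle=\sin^2x'$. If $|\langle g,u\rangle|\ge\cos\vartheta$, where $x,x',\vartheta\in[0,\pi/2]$, then $|x-x'|\le\vartheta$.*

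*Proof.* By Cauchy–Schwarz for the positive forms $B$ and $I-B$,
$$\cos\vartheta\le|\langle g,Bu\rangle|+|\langle g,(I-B)u\rangle|\le\sin x\sin x'+\cos x\cos x'=\cos(x-x').\qquad\square$$

*Proof of Theorem 5.* Let $\mathcal H$ be the space of $\mathbb C^n$-valued functions of $\xi$, with inner product $\mathbb E\langle\cdot,\cdot\rangle$. Matrices act on $\mathcal H$ pointwise. Put $D=\operatorname{diag}(\xi)$ and
$$\chi_T=\prod_{j\in T}\frac{\xi_j-p}{\sqrt{p(1-p)}}\qquad(T\subset[n]).$$
The vectors $\chi_Te_j$ form an orthonormal basis of $\mathcal H$. Let $\Pi$ be the orthogonal projection onto the span of those with $j\in T$.

For $j\notin T$ define
$$\psi_{j,T}=p^{-1/2}\xi_j\chi_Te_j=\sqrt p\,\chi_Te_j+\sqrt{1-p}\,\chi_{T\cup\{j\}}e_j.\tag{4}$$
These vectors are orthonormal and are fixed by $D$. Moreover,
$$D\chi_Te_j=\begin{cases}\sqrt p\,\psi_{j,T},&j\notin T,\\ \sqrt{1-p}\,\psi_{j,T\setminus\{j\}},&j\in T.\end{cases}\tag{5}$$
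Let $\mathcal K_i=\operatorname{span}\{\psi_{j,T}:|T|\le i\}$ and $X=DAD$. Since $A$ is deterministic, (4) and (5) show that $X\mathcal K_i\subset\mathcal K_{i+1}$.

*(a)* Let $g\in\mathcal K_q$ be a unit vector. By (4), $\|\Pi g\|^2=1-p$. So $u=\Pi g/\sqrt{1-p}$ is a unit vector with $\langle g,u\rangle=\cos\theta$. Also by (4),
$$u=\sum_{1\le|T|\le q+1}\chi_Tu_T,\qquad\text{where }u_T\in\mathbb C^n\text{ is supported on }T.$$
Orthonormality of the $\chi_T$ and the hypothesis on small submatrices give
$$\langle u,Au\rangle=\sum_T\langle u_T,Au_T\rangle\in[\sin^2a,\sin^2b].$$
By Lemma 6, $\langle g,Xg\rangle=\langle g,Ag\rangle\in\mathcal I(a,b;\theta)$. Hence the compression $Y$ of $X$ to $\mathcal K_q$ has its spectrum in $\mathcal I(a,b;\theta)$.

For $i\le q$ we have $X^i\psi_{j,\emptyset}\in\mathcal K_i$, so $X^i\psi_{j,\emptyset}=Y^i\psi_{j,\emptyset}$. Both operators are self-adjoint, so their moments at $\psi_{j,\emptyset}$ agree up to order $2q$. Therefore
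$$\frac1p\,\mathbb E\operatorname{tr}F(A[R])=\sum_j\langle\psi_{j,\emptyset},F(X)\psi_{j,\emptyset}\rangle=\sum_j\langle\psi_{j,\emptyset},F(Y)\psi_{j,\emptyset}\rangle\le n\max_{\mathcal I(a,b;\theta)}F.\tag{6}$$

*(b)* If $b=\pi/2$, the interval is $[0,1]$ and the claim is trivial. Otherwise let $f=\sum_{|T|\le q}\chi_Tf_T$, with $f_T\in\mathbb C^N$, have norm one. Then $g=W^*f$ is a unit vector, and
$$\|\Pi g\|^2=\sum_T\|W_T^*f_T\|^2\le\sin^2b .$$
Let $u$ be the normalization of $(I-\Pi)g$, so that $\langle g,u\rangle\ge\cos b$. The $j$th coordinate of $u$ is independent of $\xi_j$, so $\langle u,Du\rangle=p=\sin^2\theta$. Lemma 6 with $B=D$ gives
$$\langle f,WDW^*f\rangle=\langle g,Dg\rangle\in\mathcal I(\theta,\theta;b).$$
Multiplication by $WDW^*=W_RW_R^*$ raises the degree by at most one. The argument for (6), started from the $N$ constant coordinate vectors, finishes the proof. $\square$

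## 3. Tail bounds and proof of Theorem 2

**Lemma 7.** *In Theorem 5(a), let $p=k/n$. Suppose the interval has length at most $2r$, and let $0<s\le r$. The probability that $A[S]$ has an eigenvalue at distance at least $s$ from the interval is at most*
$$8k\exp\big(-2q\sqrt{s/r}\big).$$
*In Theorem 5(b), the same bound with $N$ in place of $k$ holds for the event that $W_SW_S^*$ has an eigenvalue at least $s$ below the interval.*

*Proof.* Let $F$ be the square of the degree-$q$ Chebyshev polynomial, transported affinely from $[-1,1]$ to the interval. Then $F\ge0$ everywhere, and $F\le1$ on the interval. Since $\cosh x\le1+x^2$ on $[0,1]$, at distance at least $s$ from the interval we have
$$F\ge\cosh^2\!\big(q\operatorname{arccosh}(1+s/r)\big)\ge\tfrac14e^{2q\sqrt{s/r}}.$$
Markov's inequality gives both bounds for $R$, with $4$ in place of $8$.

We pass from $R$ to $S$ by a standard argument (see [T3]). The first event is increasing in the set, by interlacing, and the second is decreasing. The integer mean $k$ is a median of $|R|$ [JS]. Conditioning on $|R|$ therefore shows that each event is at most twice as likely for $S$ as for $R$. $\square$

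We apply these results to $A=G/\rho$. Given $\Delta\in(0,1)$, Gershgorin's theorem allows the choice
$$q=\lfloor\Delta/\mu\rfloor,\qquad\sin^2a=\frac{1-\Delta}{\rho},\qquad\sin^2b=\min\Big\{1,\frac{1+\Delta}{\rho}\Big\}.\tag{7}$$
Let $\mathcal I_\Delta=\rho\,\mathcal I(a,b;\theta)$. The bound in Lemma 7 is invariant under scaling, so it applies to $G[S]$ and $\mathcal I_\Delta$.

If $x,x'\in[0,\pi/2]$ and $|x-x'|\le\theta$, then $|\sin x-\sin x'|\le\sin\theta$. Since $\sqrt\rho\sin\theta=\sqrt y$, it follows that
$$\mathcal I_\Delta\subset\big[(\sqrt{1-\Delta}-\sqrt y)_+^2,\ (\sqrt{1+\Delta}+\sqrt y)^2\big].\tag{8}$$
For $y\le1$, the inequalities $\sqrt{1-\Delta}\ge1-\Delta$ and $\sqrt{1+\Delta}\le1+\Delta/2$ then give
$$\mathcal I_\Delta\subset\big[(1-\sqrt y)^2-2\Delta,\ (1+\sqrt y)^2+2\Delta\big].\tag{9}$$

*Proof of Theorem 2.* Use (9) and Lemma 7 with $\Delta=t/4$, $r=2\sqrt y+t/2$ and $s=t/2$. Since $q\ge t/(4\mu)-1$, the failure probability is at most
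$$8e^2k\exp\Big(-\frac{t}{2\mu}\sqrt{\frac{t}{t+4\sqrt y}}\Big),$$
and $8e^2<60$.

For the second claim, $\sqrt y\le\epsilon/5$ gives $2\sqrt y+y\le\epsilon/2$. Take $t=\epsilon/2$ and note that $\frac14\sqrt{5/13}>\frac17$. $\square$

## 4. Proof of Theorem 1

### 4.1 Uniqueness

Let $S'$ be a uniform $(k+1)$-subset, and put $y'=(k+1)/N$. Then $1-\sqrt{y'}\ge\gamma/2$. For this set size and $\Delta=\gamma/4$, (8) and (9) give $\mathcal I_\Delta\subset[\gamma^2/16,\,9/2]$. Lemma 7 with $r=9/4$ and $s=\gamma^2/16$ yields
$$\mathbb P(G[S']\text{ is singular})\le8Ne^{-q\gamma/3}<12Ne^{-\gamma^2/(12\mu)}.$$

The expected number of $j\notin S$ for which $G[S\cup\{j\}]$ is singular is $n-k$ times this probability. So, outside an event of probability less than $12nNe^{-\gamma^2/(12\mu)}$, the matrix $\Phi_S$ is injective and its range contains no other column.

Fix such an $S$. We finish as in [T1, CHJ]. Let $T\ne S$ with $|T|\le k$. If $\operatorname{ran}\Phi_T\supset\operatorname{ran}\Phi_S$, then $|T|=k$ and the two ranges are equal. A column indexed by $T\setminus S$ would then lie in $\operatorname{ran}\Phi_S$, a contradiction.

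Hence $\{z:\Phi_Sz\in\operatorname{ran}\Phi_T\}$ is a proper subspace. Almost surely the coefficient vector avoids these finitely many subspaces. Since $\Phi_S$ is injective, $x$ is then the only $k$-sparse preimage of $\Phi x$.

### 4.2 Near-isometry

It remains to prove, for each fixed unit vector $\alpha$, that
$$\mathbb P\big(\big|\|\Phi x\|^2-1\big|>\epsilon\big)\le2\exp\Big(-\frac{\gamma}{100}\min\{t^2N,t/\mu\}\Big).\tag{10}$$
Put $h=\mu/\gamma$. We may assume $h\le t/10$, since otherwise the right side exceeds $1$. We have $n-k\ge\gamma n$, because $N\le n$. Also $\sum_j\varphi_j=0$ forces $\mu\ge1/(n-1)$.

As in [KW], sort the coefficients so that $|\alpha_1|\ge\dots\ge|\alpha_k|$. Set $\alpha_i=0$ for $i>k$, and write $\phi_i=\varphi_{\pi(i)}$. For $0\le j\le k$ define
$$a_j=\frac{\sum_{i>j}\alpha_i}{n-j},\qquad m_j=\frac{\sum_{i>j}\phi_i}{n-j}=-\frac{\sum_{i\le j}\phi_i}{n-j},\qquad v_j=\sum_{i\le j}(\alpha_i-a_j)\phi_i .$$
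Then $v_0=0$ and $v_k=\Phi x$.

Let $\beta_j=\alpha_j-a_j$ and $z_j=\phi_j-m_{j-1}$. From $a_{j-1}-a_j=\beta_j/(n-j+1)$ we get $v_j-v_{j-1}=\beta_jz_j$. Hence $\|v_j\|^2=Q_j+M_j$, where
$$Q_j=\sum_{i\le j}|\beta_i|^2\|z_i\|^2,\qquad M_j=2\operatorname{Re}\sum_{i\le j}\langle v_{i-1},\beta_iz_i\rangle .$$
Given $\pi(1),\dots,\pi(j-1)$, the vector $z_j$ has mean zero. So $M$ is a martingale.

*The term $Q_k$.* For $l\ge j$, the second formula for $m_{j-1}$ gives $|\langle\phi_l,m_{j-1}\rangle|\le h$. Averaging over $l$ gives $\|m_{j-1}\|^2\le h$. Thus $\big|\|z_j\|^2-1\big|\le3h$.

The sums $V_j=\sum_{i>j}|\alpha_i-a_j|^2$ satisfy
$$V_{j-1}-V_j=\frac{n-j}{n-j+1}|\beta_j|^2,\qquad V_k=0,\qquad V_0=1-\frac1n\Big|\sum_i\alpha_i\Big|^2\in\Big[1-\frac kn,\,1\Big].$$
Therefore $1-k/n\le\sum_j|\beta_j|^2\le1+\frac1{n-k}\le1+h$. Since $\frac kn\le\frac{k-1}{n-1}+h$, we always have
$$1-\frac{k-1}{n-1}-4h\le Q_k\le1+5h .$$
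In particular $Q_j\le3/2$ for all $j$, and the event in (10) implies $|M_k|>t/2$.

*The martingale.* By the sorting, $|\beta_j|\le2|\alpha_j|$, and $|\alpha_i-a_{j-1}|\le2|\alpha_i|$ for $i<j$. The first formula for $m_{j-1}$ gives $|\langle\phi_i,z_j\rangle|\le2\mu$ for $i<j$. So
$$|M_j-M_{j-1}|\le16\mu\sum_{i<j}|\alpha_i||\alpha_j|\le16\mu\sum_{i<j}|\alpha_i|^2\le16\mu .$$

Stop $M$ when $|M_j|$ first exceeds $t/2$. At each step $j$ up to that time, $\|v_{j-1}\|^2\le2$. By tightness, the conditional variance of that step is at most
$$\frac{4|\beta_j|^2}{n-j+1}\sum_{l=1}^n|\langle v_{j-1},\varphi_l\rangle|^2\le\frac{8|\beta_j|^2}{\gamma N}.$$
These variances sum to at most $9/(\gamma N)$.

Freedman's inequality [Fr] applies to a martingale started at $0$ with increments bounded by $B$ and total conditional variance at most $V$. It states that such a martingale reaches modulus $u$ with probability at most $2\exp(-u^2/(2V+2Bu/3))$. Hence
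$$\mathbb P\big(\max_j|M_j|>t/2\big)\le2\exp\Big(-\frac{t^2}{72/(\gamma N)+64\mu t/3}\Big).$$
Since $72+64/3<100$, this proves (10) and Theorem 1. $\square$

## 5. Proof of Theorem 3

We first prove a lower bound that complements Theorem 5.

**Lemma 8.** *Let $\Phi$ be tight. Let $f$ be a real monic polynomial of degree $d$, with $d\mu<\min(1,\rho-1)$. Then*
$$\mathbb E\operatorname{tr}f(G[R])^2\ge pn\,\big[p(1-p)(1-d\mu)(\rho-1-d\mu)\big]^d .$$

*Proof.* Use the notation of Section 2, now with $X=DGD$. Let $\mathcal L_i=\operatorname{span}\{\psi_{j,T}:|T|=i\}$. For $g\in\mathcal L_i$, let $Cg$ be the component of $Xg$ in $\mathcal L_{i+1}$.

Write $\Pi g=\sum_{|T|=i+1}\chi_Tu_T$. Here $u_T$ is supported on $T$, and $\sum_T\|u_T\|^2=(1-p)\|g\|^2$. By (4) and (5),
$$Cg=\sqrt p\sum_{|T|=i+1}\ \sum_{j\notin T}(Gu_T)_j\,\psi_{j,T}.$$
Since $G^2=\rho G$, for $i<d$ we obtain
$$\|Cg\|^2=p\sum_T\big\langle u_T,(\rho G[T]-G[T]^2)u_T\big\rangle\ge p(1-p)(1-d\mu)(\rho-1-d\mu)\|g\|^2 .$$
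The last step uses $\|G[T]-I\|\le d\mu$.

The component of $f(X)\psi_{j,\emptyset}$ in $\mathcal L_d$ is $C^d\psi_{j,\emptyset}$. Sum the squared norms over $j$ and use the first equality in (6), which holds for every polynomial. $\square$

In the rest of this section, implied constants depend only on $c$. Put
$$w=\sqrt{p(1-p)(\rho-1)},\qquad\text{so that}\qquad\lambda_\pm=1+y-2p\pm2w .$$
The hypotheses give $c\sqrt y\le w\le\sqrt y=O(1)$, $\rho-1\ge c$ and $\mu\to0$.

If $0\in Z$ then $y>1$, and if $\rho\in Z$ then $\rho-1<y$. Together with (8), this shows that
$$\lambda_\pm,\ Z\ \text{and}\ \mathcal I_\Delta\ \text{lie within }O(w)\text{ of }1,\quad\text{whenever }\Delta\le w.\tag{11}$$
Fix $\kappa\in(0,1)$.

**Step 1: no outliers.** We show that, with probability tending to one,
$$\operatorname{spec}G[S]\subset[\lambda_--\kappa w,\ \lambda_++\kappa w]\cup Z.\tag{12}$$
Choose $\Delta$ with $\mu\log k=o(\Delta)$ and $\Delta=o(w)$, and use (7). Then $q/\log k\to\infty$. So the bound of Lemma 7, with $r=O(w)$ and $s=\kappa w/2$, tends to zero. It remains to locate the endpoints of the intervals.

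*Lower edge, $k\le N$.* The square root of the left endpoint of $\mathcal I_\Delta$ is
$$\Big(\sqrt{(1-\Delta)(1-p)}-\sqrt{p(\rho-1+\Delta)}\Big)_+=\sqrt{\lambda_-}+O(\Delta).$$

*Lower edge, $k>N$.* Use the second part of Lemma 7 with $W=\Phi/\sqrt\rho$. The interval $\rho\,\mathcal I(\theta,\theta;b)$ has the same right endpoint as $\mathcal I_\Delta$, so its length is $O(1)=O(w)$. The square root of its left endpoint is
$$\Big(\sqrt{p(\rho-1-\Delta)}-\sqrt{(1+\Delta)(1-p)}\Big)_+=\sqrt{\lambda_-}+O(\Delta).$$
This suffices, because $\Phi_S\Phi_S^*$ and $G[S]$ have the same nonzero eigenvalues.

*Upper edge, $k+N\le n$.* Define $b_0\in(0,\pi/2)$ by $\sin^2b_0=1/\rho$. Then $b_0+\theta\le\pi/2$ and $\rho\sin^2(b_0+\theta)=\lambda_+$. The function $\sin(\min\{x+\theta,\pi/2\})-\sin x$ is nonincreasing on $[0,\pi/2]$. So the square root of the right endpoint of $\mathcal I_\Delta$ is at most
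$$\sqrt{\lambda_+}+\sqrt\rho\,(\sin b-\sin b_0)\le\sqrt{\lambda_+}+\Delta .$$

*Upper edge, $k+N>n$.* Here $k$, $N$ and $n-k$ are all at least $cn$, and $n-k<N$. Thus the first case applies to the complement $S^c$. Its lower edge is
$$\big(\sqrt p-\sqrt{(1-p)(\rho-1)}\big)^2=\rho-\lambda_+ .$$
We have $\Phi_S\Phi_S^*+\Phi_{S^c}\Phi_{S^c}^*=\rho I$. So each eigenvalue $\lambda\in(0,\rho)$ of $G[S]$ gives an eigenvalue $\rho-\lambda$ of $G[S^c]$, and hence $\lambda\le\lambda_++o_{\mathbb P}(w)$.

This proves (12).

**Step 2: both edges are reached.** Let $J$ be either of the intervals
$$[\lambda_-+2\kappa w,\ \lambda_++\kappa w],\qquad[\lambda_--\kappa w,\ \lambda_+-2\kappa w].$$
Each has length $(4-\kappa)w$. By (12), it suffices to show that, with probability tending to one, $G[S]$ has an eigenvalue in $E=\mathbb R\setminus(J\cup Z)$.

Let $\nu$ be $1/k$ times the expected eigenvalue counting measure of $G[R]$. It is a probability measure. Let $P_m$ be the monic Chebyshev polynomial of degree $m$ for $J$. Its roots lie in $J$, and $|P_m|\le2((1-\kappa/4)w)^m$ on $J$. Put
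$$f(x)=P_m(x)\prod_{z\in Z}(x-z),\qquad d=m+|Z|.$$
By (11), we can fix $m=m(\kappa,c)$ so large that $|f|\le w^d/2$ on $J\cup Z$.

Lemma 8 gives $\int f^2\,d\nu\ge(1-o(1))w^{2d}$. So eventually $\int_Ef^2\,d\nu\ge w^{2d}/2$. On the other hand, eventually $q\ge2d$. Theorem 5(a) and (11) then give $\int f^4\,d\nu\le(Kw)^{4d}$ with $K=K(c)$. By Cauchy–Schwarz,
$$\nu(E)\ge\tfrac14K^{-4d},$$
which is bounded away from zero.

Let $U(T)$ count the eigenvalues of $G[T]$ in $E$. The set $E$ is a union of at most four intervals. By interlacing, adding one index to $T$ changes $U(T)$ by at most $4$. The Efron–Stein inequality gives $\operatorname{Var}U(R)\le16k$, while $\mathbb EU(R)=k\nu(E)$.

Couple $R$ and $S$ as initial segments of one random permutation. Then $\mathbb E|R\triangle S|\le\sqrt k$. Hence $U(S)=k\nu(E)+O_{\mathbb P}(\sqrt k)$, which is positive with probability tending to one. Since $\kappa$ was arbitrary, Theorem 3 follows. $\square$

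## 6. Proof of Proposition 4

We use the classical subfield dependencies of Paley frames. Let $\ell$ be an odd prime, let $\omega=e^{2\pi i/\ell}$, and let $\operatorname{Tr}:\mathbb F_{\ell^2}\to\mathbb F_\ell$ be the trace. Let $\Psi$ have entries $\omega^{\operatorname{Tr}(bx)}$, with rows indexed by the nonzero squares $x$ and columns by $b\in\mathbb F_{\ell^2}$. Conditions (St1) and (St2) follow from the basic properties of additive characters.

Every element of $\mathbb F_\ell$ is a square in $\mathbb F_{\ell^2}$. So the nonzero squares form $(\ell+1)/2$ punctured $\mathbb F_\ell$-lines. For $b\ne0$, the map $x\mapsto\operatorname{Tr}(bx)$ vanishes on exactly one line. That line contributes $\ell-1$ to the column sum if it consists of squares, and every other line of squares contributes $-1$. The column sum is therefore $(\ell-1)/2$ or $-(\ell+1)/2$. After normalization we may take $\mu=1/(\ell-1)$.

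Choose $b$ whose vanishing line consists of nonsquares, apart from $0$. Then the $\ell$ columns indexed by $b\,\mathbb F_\ell$ sum to zero.

Let $\Phi$ be the normalized Kronecker product of $\Psi$ with the $L\times L$ Fourier matrix. This preserves (St1), (St2) and the coherence, and gives
$$N=L(\ell^2-1)/2,\qquad n=L\ell^2 .$$
There are $L$ disjoint sets of $\ell$ columns that each sum to zero. For large $\ell$, each is contained in $S$ with probability at least
$$\Big(\frac{k-\ell}{n}\Big)^\ell\ge(y_0/3)^\ell .$$

For (a), take $L=\lfloor2(\ell-1)^{2/\eta}/(\ell^2-1)\rfloor\ge1$. Then $N\le(\ell-1)^{2/\eta}\le2N$. So (St3) holds and $\ell=O(N^{\eta/2})$.

For (b), take $L=\lceil(4/y_0)^\ell\rceil$, so that $\mu\log k=O(1)$. The expected number of the $L$ sets contained in $S$ tends to infinity. These events are pairwise negatively correlated, so by Chebyshev's inequality at least one occurs with probability tending to one. $\square$
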